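# Universal shape of extreme waves in the Ablowitz-Ladik system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the extreme waves generated by modulation instability in the focusing Ablowitz-Ladik (AL) system have a universal shape. Suppose that in the long-time state the amplitude at some node exceeds a high level $A$. With probability tending to one, the wave occupies this node only, and the field at any fixed distance from it tends to zero. The wave follows an inverse parabola in time, with an error $O(\ln^5A)$, until its amplitude has dropped to a power of $\ln A$. In rescaled variables the limiting profile is $1/(1+s^2)$, with no fitting parameters. The results hold for any coupling and for noise of fixed size, uniformly in the number of nodes. The same limiting shape appears for almost all bounded initial data, at all levels that are not too improbable.

---

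**1.** The statistical theory of rogue waves asks how often they appear and what they look like. For the focusing nonlinear Schrödinger (NLS) equation, the first question has been studied through simulations of modulation instability [1] and through soliton gases [2]. The second has been approached with large deviation theory [3] and with fits of simulated events to exact solutions [4]. Here we answer the second question for the AL system

$$i\frac{d\Psi_n}{dt}+\frac{\Psi_{n+1}-2\Psi_n+\Psi_{n-1}}{h^2}-\Psi_n+|\Psi_n|^2\frac{\Psi_{n+1}+\Psi_{n-1}}2=0,\qquad \Psi_n|_{t=0}=1+\epsilon_n,$$

on a ring of $M\ge5$ nodes. The substitution $\Psi_n=(\sqrt2/h)\,q_ne^{-i(1+2/h^2)t}$, $\tau=t/h^2$ gives

$$\dot q_n=ip_n(q_{n+1}+q_{n-1}),\qquad p_n=1+|q_n|^2. \tag{1}$$

Agafontsev [5] simulated this problem and found fat amplitude tails for $h\sim1$. The large event displayed there for $h=1$ occupies one node, and its evolution is fitted better by an inverse parabola than by a hyperbolic secant. For small $h$ the two fits could not be told apart. Peregrine-like cores were later seen numerically in [6].

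The exact results on shape concern special solutions: rational rogue waves [7], recurrences with few unstable modes [8], and synchronized soliton collisions [9, 10]. For the NLS equation, synchronized solitons with random eigenvalues have universal Painlevé profiles [11]. To our knowledge, the shape of the waves that arise spontaneously in the long-time state of (1) has not been derived. We derive it below.

For almost all initial data, the time averages of (1) converge to a probability measure on states (Lemma 1). We denote it by $\Pr$, its average by $\langle\cdot\rangle$, and $\Pr$ conditioned on $|q_0|>A$ by $\Pr_A$. Given a state with $|q_0|>A$, we restart the clock at this state and define $\omega$, $H$ and real $a,\tau_0$ by

$$\omega=q_0/|q_0|,\qquad H=|q_0|p_1,\qquad \bar\omega q_1=a-iH\tau_0 .$$

We call the state an *algebraic peak of accuracy $m$* if

$$|q_0|\le CA,\qquad |q_{\pm l}|\le (Cm)^{2^{l-1}}\quad(l\ge1), \tag{2}$$

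$$\left|q_0(\tau)-\frac{\omega H}{1+a^2+H^2(\tau-\tau_0)^2}\right|\le Cm^5\qquad\text{for }|\tau|\le \frac{c}{m\sqrt H}. \tag{3}$$

At the ends of this window the inverse parabola has dropped to $O(m^2)$. The positive constants $c,C$ depend only on $R$ in Theorem 1 and only on $h$ in Theorem 2. They never depend on $M$.

**Theorem 1.** *For almost all initial data with $\max_n|q_n|\le R$, the following holds. Let $A\ge C$ and $\Pr(|q_0|>A)=e^{-\ell}>0$.*

*(a) $\ell\ge c\ln^2A$.*

*(b) If $\ell\le cA^{1/5}$, then with $\Pr_A$-probability at least $1-1/A$ the state is an algebraic peak of accuracy $\ell$.*

*(c) Along any sequence of such lattices, data and levels with $A\to\infty$ and $\ell=A^{o(1)}$, we have in $\Pr_A$-probability*

$$\frac{|q_0|}{A}\to1,\qquad q_l\to0\ \text{ for each fixed }l\ne0,\qquad \frac{q_0(s/A)}{q_0(0)}\to\frac1{1+s^2}\ \text{ locally uniformly in }s.$$

**Theorem 2.** *Let $h>0$. Let the $\epsilon_n$ be independent, with $|\epsilon_n|\le1/2$ and with densities bounded by $d$. There is a random threshold $A_0$, whose mean is bounded in terms of $h$ and $d$ only, such that almost surely, for all $A_0\le A\le e^{cM}$,*

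$$e^{-C\ln^2A}\le\Pr(|q_0|>A)\le e^{-c\ln^2A},$$

*and with $\Pr_A$-probability at least $1-1/A$ the state is an algebraic peak of accuracy $C\ln A$. In particular, Theorem 1(c) applies as $A\to\infty$ in this range.*

---

**2.** Our method is to control the Floquet projector of the spectral problem under the condition that one amplitude is large. We use the standard monodromy formalism [12, 13], in the gauge

$$U_n=\begin{pmatrix}1&-\bar q_n\\ q_n&1\end{pmatrix},\qquad L_n=U_n\,\mathrm{diag}(1,\lambda),\qquad T_n=L_nL_{n+1}\cdots L_{n+M-1}.$$

Here $\det T_n=D\lambda^M$ with $D=\prod p_n$. Put

$$\Delta=\frac{\mathrm{tr}\,T}{2\sqrt{\det T}},\qquad y^2=(\mathrm{tr}\,T)^2-4\det T,\qquad y(0)=1,$$

$$N_n=\frac{2T_n-\mathrm{tr}\,T}{y}=\begin{pmatrix}\mathsf a_n&\mathsf b_n\\ \mathsf c_n&-\mathsf a_n\end{pmatrix},\qquad \Pi_n=\frac{1+N_n}2 .$$

An omitted node index means $n=0$, and $\|\cdot\|$ is the Hilbert-Schmidt norm. Since $T(1/\bar\lambda)^*T(\lambda)=D$, the matrix $N(1/\bar\lambda)^*$ is a branch of $N(\lambda)$. We use this branch near infinity.

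From $\Pi_nL_n=L_n\Pi_{n+1}$ we get

$$\Pi_n=\frac{(1,f_n)^T(1,\lambda g_{n-1})}{1+\lambda f_ng_{n-1}},\qquad f_n=\frac{q_n+\lambda f_{n+1}}{1-\lambda\bar q_nf_{n+1}},\qquad g_n=\frac{-\bar q_n+\lambda g_{n-1}}{1+\lambda q_ng_{n-1}}. \tag{4}$$

These are Schur recursions, and $\|\Pi_n(0)\|^2=p_n$.

Let $|q_n|\le R$ and $0<|\lambda|\le r:=1/(4(R+1)^2)$. Then each map $f_{n+1}\mapsto f_n$ sends the disc $|f|\le2R+2$ into its interior, so $T$ has eigenvalues of different moduli. Thus $y$ has no zeros in $|\lambda|\le r$. This persists in time, because $y$ is conserved.

Equation (1) is Hamiltonian, with $\dot q_n=ip_n\,\partial\mathcal E/\partial\bar q_n$ and $\mathcal E=2\,\mathrm{Re}\sum q_{n+1}\bar q_n$. Differentiating the trace shows that the Hamiltonian field of $\Delta(z)$ is a conserved multiple of the complex vector field

$$X_zq_n=q_n\mathsf a_n(z)-\mathsf c_n(z),\qquad X_z\bar q_n=\bar q_n\mathsf a_n(z)-\mathsf b_n(z). \tag{5}$$

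Let $N^\pm$ be the upper and lower triangular parts of $N(z)$, each with half of the diagonal, and set $V_n=zN_n(z)/(\lambda-z)+N_n^+$. With $\tilde N=U_n^{-1}N_n(z)U_n$, the relation $N_n(z)L_n(z)=L_n(z)N_{n+1}(z)$ gives

$$V_nL_n-L_nV_{n+1}=(U_n\tilde N^+-N_n^-U_n)\,\mathrm{diag}(1,\lambda)=(N_n^+U_n-U_n\tilde N^-)\,\mathrm{diag}(1,\lambda).$$

Reading the first column from the first form and the second column from the second, we find

$$X_zL_n=V_nL_n-L_nV_{n+1}+\tfrac12(\mathsf a_n-\mathsf a_{n+1})L_n,\qquad X_z\ln p_n=\mathsf a_n-\mathsf a_{n+1}. \tag{6}$$

Hence $X_zT=[V,T]$, and we call $V$ the Lax matrix of the field. In particular, the coefficients of $\Delta$ are in involution.

The field $X_0$ generates phase rotations. The field $Y_z=(X_z-X_0)/z=\sum_{j\ge0}Y^jz^j$ has the Lax matrix

$$V_z(\lambda)=\frac{N(z)}{\lambda-z}+E_z, \tag{7}$$

with $E_z$ traceless and independent of $\lambda$. The conjugate field $\bar Y_z$ has the Lax matrix $-V_z(1/\bar\lambda)^*$. The field of (1) is $(Y^0-\bar Y^0)/2i$, and its Lax matrix yields

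$$-i\dot f_n=q_{n-1}-\frac{q_n}\lambda+\Big(\lambda+\frac1\lambda+2\,\mathrm{Re}\,q_n\bar q_{n-1}\Big)f_n+(\lambda\bar q_n-\bar q_{n-1})f_n^2 . \tag{8}$$

Suppose that $y^2$ has only simple zeros. Then $2T-\mathrm{tr}\,T$ is a nowhere vanishing matrix polynomial of degree $M$, and any traceless matrix commuting with $T$ is a scalar multiple of it. This gives the following fact.

(R) *A traceless rational matrix that commutes with $T(\lambda)$, is bounded at infinity, and has fewer than $M$ poles is zero.*

Apply (R) to $Y_zV_{z'}-Y_{z'}V_z-[V_z,V_{z'}]$, which commutes with $T$ because the fields commute. It shows that the connection $Y_z-V_z$ is flat.

**Lemma 1.** *For almost all initial data, $y^2$ has only simple zeros, none of them on $|\lambda|=1$, and the trajectory of (1) is equidistributed on an $M$-dimensional Liouville torus $\mathbb T$.*

*Proof.* On $\lambda=e^{i\theta}$, the function $\Delta=D^{-1/2}\cos(M\theta/2)+\dots$ is a trigonometric polynomial with $M$ real coefficients, and $|\Delta|\le1$. So zeros of $y^2$ on the circle are multiple.

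Let $\mathcal O$ be the set of states for which all zeros are simple. It contains $q_n=\delta_{n0}$, where $y^2=1-6\lambda^M+\lambda^{2M}$, so it has full measure. By (R), the fields $X_0,X_{z_1},\dots,X_{z_{M-1}}$ with distinct small $z_j\neq0$ are independent on $\mathcal O$. Therefore $q\mapsto\Delta$ is a proper submersion from $\mathcal O$ to the set $\mathcal V$ of polynomials of the above form with $\max|\Delta|<1$ and with simple zeros of $\Delta^2-1$. The components of its fibres are Liouville tori.

The condition $\max|\Delta|<1$ is convex. A double zero off the circle imposes four independent real affine conditions and has two real parameters. So $\mathcal V$ is connected, and each component of $\mathcal O$ maps onto it. Letting $D\to1$, we see that each component accumulates at $q=0$.

Suppose that resonant tori have positive measure. By analyticity, an integer relation $\sum\nu_\theta\Omega_\theta=0$ between the frequencies then holds identically in one action-angle chart. It continues to a chart arbitrarily close to $q=0$.

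The quadratic parts of the integrals at $q=0$ are the autocorrelations of $q$, which span all the squared moduli of the Fourier modes $\theta\in2\pi\mathbb Z/M$. In this situation Vey's theorem [14] provides analytic canonical coordinates $\zeta_\theta$ in which all the integrals are analytic functions of the $|\zeta_\theta|^2$. The relation thus holds on a full neighbourhood of zero.

The lattice shift and the phase rotation preserve the actions and are periodic, so they act on the $\zeta_\theta$ as they do on the Fourier modes. Hence the $\zeta_\theta$-axis consists of the plane waves $\rho e^{i\theta n}$. Linearizing (1) about such a wave, with $p=1+\rho^2$ and $\cos\theta\ne0$, gives the frequencies on this axis:

$$\Omega_{\theta+\vartheta}=2p\cos\theta-2p\sin\theta\sin\vartheta-2\cos\theta\sqrt{p(1-\cos\vartheta)(2-p-p\cos\vartheta)} .$$

For $0<\vartheta\le\pi$ the radicals have different branch points as functions of $p$. So they are linearly independent of each other and of $p$, and $\nu_{\theta+\vartheta}+\nu_{\theta-\vartheta}=0$ for all $\vartheta\neq0$.

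For odd $M$ this says that any two distinct components of $\nu$ sum to zero, so $\nu=0$. For even $M$, the choice $\vartheta=\pi$ gives $\nu_\theta=0$ unless $\theta=\pm\pi/2$. These two modes exist only if $4$ divides $M$, and then $M\ge8$ and $\nu_{\pm\pi/2}=-\nu_{\pm\pi/2+4\pi/M}=0$. Thus almost every torus is nonresonant. ∎

From now on $\Pr$ is the Haar measure on such a torus. The fields $Y_z$ are constant on it.

Torus averages are known to reduce to ratios of determinants [15, 16]. We need a version of this idea that allows estimates uniform in $M$. Let $\mathcal H$ be the space of square integrable functions $\phi$ on the unit disc for which $y\phi$ is holomorphic. For $|z|\le r/4$ put $\mu=(\lambda-z)/(1-\bar z\lambda)$ and

$$\frac1{\kappa_k(z)}=\min\Big\{\frac{k+1}{\pi}\int_{|\mu|<1}|\phi|^2|\mu|^{2k}\,d^2\mu\ :\ \phi\in\mathcal H,\ \phi|_{\mu=0}=1\Big\}. \tag{9}$$

Let $x(z)=2\|\Pi(z)\|^2-1=\frac12\mathrm{tr}\,N(z)N(z)^*$, and let $P_m$ be the Legendre polynomials.

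**Lemma 2.** $\ \Phi_m(z):=\langle P_m(x(z))\rangle=\kappa_0(z)\cdots\kappa_{m-1}(z)$.

*Proof.* We work in the coordinate $\mu$. After rescaling the fields, (7) keeps its form $V_\zeta=N(\zeta)/(\mu-\zeta)+E_\zeta$, with $\zeta$ near $0$.

Away from the zeros of $y$, the eigenline bundles of $T$ over $\mathbb T$ are trivial, because they are trivial at $\lambda=0$. Write $\Pi=ee^\vee$, with a column $e$ and a row $e^\vee$ that are locally holomorphic in $\mu$. A constant field $Y$ with Lax matrix $V$ acts by $Ye=Ve-\beta(Y)e$, for some scalar $\beta(Y)$. With primes denoting $\partial_\mu$, we have $Y(e^\vee e')=\mathrm{tr}\,\Pi V'-\beta'$. Hence

$$\langle\beta(Y)\rangle'=\tfrac12\langle\mathrm{tr}\,NV'\rangle. \tag{10}$$

*Step 1.* We show that the reproducing kernel of $\mathcal H$ is

$$K(\mu,\zeta)=\frac{\langle\frac12\mathrm{tr}\,N(\mu)N(\zeta)^*\rangle}{\pi(1-\mu\bar\zeta)^2}.$$

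For the real field $\gamma Y_\zeta+\bar\gamma\bar Y_\zeta$ we have $2\,\mathrm{Re}\langle\beta\rangle=\langle e^*(V+V^*)e/|e|^2\rangle$. The coefficient of $\bar\gamma$ in this expression is

$$u=\Big(\frac1{\bar\mu-\bar\zeta}-\frac{\mu}{1-\mu\bar\zeta}\Big)\Big\langle\frac{e^*N(\zeta)^*e}{|e|^2}\Big\rangle,$$

and (10) gives $\partial_\mu u=-\pi K$. Replace $u$ by its odd part under $y\to-y$, which satisfies the same equation. This function vanishes on $|\mu|=1$, is bounded near the zeros of $y$, and equals $(\bar\mu-\bar\zeta)^{-1}+O(1)$ near $\zeta$.

If $y\phi$ is a polynomial, then $u\bar\phi$ is single-valued, and Stokes' theorem gives $\int K\bar\phi\,d^2\mu=\overline{\phi(\zeta)}$. Such $\phi$ are dense in $\mathcal H$, which proves the claim.

Write $\pi K=\sum K_{jk}\mu^j\bar\zeta^k$. Expanding $K$ in an orthonormal basis whose $k$-th element vanishes to order $k$ at zero, we get

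$$\det[K_{jk}]_{j,k<m}=m!\,\kappa_0\cdots\kappa_{m-1}. \tag{11}$$

*Step 2.* Choose a smooth gauge on $\mathbb T$ in which $N(\infty)=\sigma_3$. Then $E_\zeta=\gamma_\zeta\sigma_3$ for a scalar function $\gamma_\zeta$, and $\mathsf a(0)=x(z)$.

Conjugate further by $e^{i\alpha\sigma_3/2}$, where $\alpha$ is an auxiliary uniform angle. On $\mathbb T\times S^1$ the field $Y_*=-2i\partial_\alpha$ has the Lax matrix $\sigma_3$, and the connection remains flat.

For $\mu$ near infinity, normalize the two eigenvectors by $(1,1)e_\pm=1$, and put $\beta=\frac12(\beta^+-\beta^-)$. By flatness, $\beta$ is closed: $Y\beta(Y')=Y'\beta(Y)$ for any two of the fields $Y_*,Y_\zeta$. It also satisfies (10).

The vector $e_+-e_-$ is proportional to $(1,-1)^T$. Therefore, with

$$B(\mu)=\tfrac12(1,1)N(\mu)(1,-1)^T=\mathsf a+\tfrac12(\mathsf ce^{-i\alpha}-\mathsf be^{i\alpha}),\qquad B(\infty)=1,$$

we have

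$$\beta(Y_*)=\frac1{B(\mu)},\qquad \beta(Y_\zeta)=\frac1{B(\mu)}\Big(\frac{B(\zeta)}{\mu-\zeta}+\gamma_\zeta\Big).$$

Form the square matrix $\mathcal M$ whose rows correspond to $Y_*$ and the first $m$ Taylor coefficients of $Y_\zeta$, and whose columns are the coefficients of $\mu^0,\dots,\mu^{-m}$ in $\beta$. Row operations remove $\gamma_\zeta$, and column operations remove $1/B(\mu)$. What remains is triangular, so $\det\mathcal M=B(0)^m$. Since $\mathsf a^2+\mathsf{bc}=1$, Laplace's integral gives $\langle\det\mathcal M\rangle=\Phi_m(z)$.

By (10), the first row of $\langle\mathcal M\rangle$ is $(1,0,\dots,0)$, and the complementary block is $[K_{jk}/(k+1)]$. In view of (11), it remains to prove the null Lagrangian identity $\langle\det\mathcal M\rangle=\det\langle\mathcal M\rangle$.

Expand the columns of $\mathcal M$ in Fourier series. Let $s(\nu)$ be the column of symbols of our fields at the integer vector $\nu$; it is linear in $\nu$. If $s(\nu)\neq0$, closedness makes the $\nu$-th Fourier coefficient of every column proportional to $s(\nu)$.

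Assume that $s(\nu)\ne0$ for all $\nu\ne0$. Only terms whose wave vectors sum to zero survive the averaging. In any such term with a nonzero wave vector, the corresponding columns are linearly dependent, so the term vanishes. This proves the identity.

The assumption holds at $z=0$ by nonresonance. Since $Y_z$ is holomorphic in $z$, it fails for at most countably many $z$, and these are covered by continuity. ∎

**Lemma 3.** *There is a constant $C_0$ such that $1\le\kappa_0\le C_0$ and $\kappa_k\le\kappa_{k+1}\le C_0\kappa_k$. Moreover, $\kappa_k(z)\le C\kappa_k(0)$ for $|z|\le c/(k+1)$.*

*Proof.* By Laplace's integral, $\Phi_m=\langle\mathcal B^m\rangle$ with $\mathcal B=x+\sqrt{x^2-1}\cos\alpha>0$. So $\Phi_m$ is log-convex in $m$, and $1\le\langle x\rangle=\kappa_0\le\kappa_1\le\dots$

Every $\phi\in\mathcal H$ is holomorphic in $|\mu|\le\varrho:=r/4$, so the circular means of $|\phi|^2$ increase there. This gives $\kappa_0\le\varrho^{-2}$. It also shows that

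(∗) at least half of the integral in (9) comes from $|\mu|\ge\varrho/2$.

Hence $\kappa_{k+1}\le8\varrho^{-2}\kappa_k$.

Now let $\phi$ be the minimizer for $\kappa_k(z)$. Since $\kappa_k\ge1$, we have $|\phi|^2\le C^{k+1}$ for $|\mu|\le\varrho/2$. If $\phi$ had a zero $\mu_0$ with $|\mu_0|<\varrho/8$, then by (∗) the function $\phi\,\mu_0/(\mu_0-\mu)$ would have a smaller norm. So $\ln(C^{k+1}/|\phi|^2)$ is nonnegative and harmonic in $|\mu|<\varrho/8$.

Harnack's inequality now gives $|\phi|\ge c$ at the point $\lambda=0$, provided that $|z|\le c/(k+1)$. Under the same condition, $|\lambda|^{2k}d^2\lambda\le C|\mu|^{2k}d^2\mu$ on $|\lambda|\ge\varrho/2$. Using $\phi$ as a trial function for $\kappa_k(0)$, together with (∗), we obtain $\kappa_k(0)\ge c\kappa_k(z)$. ∎

---

**3.** We first estimate the probability of a large wave, and then determine its form in space and in time. An omitted argument $z$ now means $z=0$. We use the bounds $p^m\le P_m(2p-1)$ for $p\geq1$ and $\mathcal B<4p_0$.

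*Probability of a large wave.* By Lemmas 2 and 3, $\langle p_0^m\rangle\le C_0^{m(m+1)/2}$. Markov's inequality with $m\approx c\ln A$ proves Theorem 1(a).

Let $m_*$ be the least $m$ with $\kappa_m\ge8(1+A^2)$, or infinity if there is none. By Lemma 3, $m_*\ge c\ln A$.

Suppose that $m=m_*$ is finite, so that $\kappa_m\le CA^2$. Under the probability measure with density $\mathcal B^m/\Phi_m$, the variable $\mathcal B$ has mean $\kappa_m$ and second moment at most $C_0\kappa_m^2$. By the Paley-Zygmund and Markov inequalities, it lies in $[\kappa_m/2,\,8C_0\kappa_m]$ with probability at least $1/(8C_0)$. On this event $|q_0|>A$. Hence

$$\Pr(|q_0|>A)\ge\Phi_m\,(CA^2)^{-m}. \tag{12}$$

From now on we set $m=\min(m_*,\lceil\ell\rceil)$, so that $m\ge c\ln A$. Inequality (12) also holds when $m=\lceil\ell\rceil<m_*$, because then $\Phi_m\le(16A^2)^m$ and $e^{-\ell}\ge e^{-m}$.

Put $\delta=c/m$ and $\Xi=\max_{|z|\le\delta}\|\Pi(z)\|$. By subharmonicity, $\Xi^{2m}$ is at most three times the mean of $\|\Pi\|^{2m}$ over $|z|=2\delta$. Lemmas 2 and 3 then give $\langle\Xi^{2m}\rangle\le C^m\Phi_m$. Dividing by (12), we obtain for a sufficiently large constant $\Gamma$

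$$\mathrm{Pr}_A(\Xi>\Gamma A/2)\le(C/\Gamma^2)^m\le1/A. \tag{13}$$

We call a state *good* if $|q_0|>A$ and $\Xi\le\Gamma A$. The next two steps show that a good state is an algebraic peak of accuracy $m$, provided that $A\ge Cm^5$. This proves Theorem 1(b).

*Localization.* For a good state, $|q_0|\le\Xi\le\Gamma A$. Put $F=\lambda f_1$ and $G=\lambda g_{-1}$. By (4),

$$U_0^{-1}\Pi=\frac1W\begin{pmatrix}1&G\\F&FG\end{pmatrix},\qquad W=1-\bar q_0F+q_0G+FG. \tag{14}$$

This matrix is holomorphic in $|\lambda|\le\delta$, with norm $\|\Pi\|/\sqrt{p_0}\le\Gamma$. By the Schwarz lemma, on $|\lambda|\le\delta_1:=\delta/(4\Gamma)$ we have $|1/W-1|\le\frac12$ and $|F|,|G|\le\frac12$. Cauchy's estimate also gives

$$|\sigma|\le1/\delta_1,\qquad \sigma:=q_1\bar q_0+q_0\bar q_{-1}=-W'(0). \tag{15}$$

Suppose that $|\lambda f_l|\le\frac12$ on $|\lambda|\le\delta_l$. Then $|q_l|\le1/(2\delta_l)$, and $|f_l-q_l|\le\frac14$ on $|\lambda|\le\delta_{l+1}:=\delta_l^2/4$. On this smaller disc, $\lambda f_{l+1}=(f_l-q_l)/(1+\bar q_lf_l)$ is again bounded by $\frac12$. The same induction applies to $g_{-l}$, and (2) follows.

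*Evolution in time.* Put $\Lambda=1/\delta_2$, which is of order $m^2$, and $H_\pm=p_{\pm1}q_0$. Equation (1) gives exactly

$$\dot q_{\pm1}=iH_\pm+ip_{\pm1}q_{\pm2},\qquad \dot\sigma=i(q_2\bar H_+-\bar q_{-2}H_-+p_{-1}-p_1),$$

$$\frac{\dot H_+}{H_+}=i\bar\sigma-2\,\mathrm{Im}(q_2\bar q_1)+i\,\frac{q_1+q_{-1}}{q_0}. \tag{16}$$

The equation for $H_-$ follows by the reflection $n\to-n$, which sends $\sigma$ to $\bar\sigma$.

Fix a small constant $\eta$ and assume $A\ge\Lambda^{5/2}/\eta^2$. At $\tau=0$ we have $p_{\pm1}\le\Lambda$, $|\sigma|\le\Lambda$ and $|H_+|=H$. By (15), $\big||q_1|-|q_{-1}|\big|\le\Lambda/A$, so $|H_-|/H$ is close to $1$. We consider the times $|\tau|\le\eta(\Lambda H)^{-1/2}$, for which

$$\rho(\tau):=\Lambda^2/H+\Lambda H\tau^2\le2\eta^2 .$$

We use a continuity argument. Suppose that, up to time $\tau$,

$$|\lambda f_2|,\,|\lambda g_{-2}|\le1\ \text{ on }|\lambda|\le1/\Lambda,\qquad |q_{\pm1}|\le\sqrt\Lambda+4H|\tau|,\qquad H/2\le|H_\pm|\le2H. \tag{17}$$

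Then $|q_{\pm2}|\le\Lambda$ and $\Lambda p_{\pm1}\le CH\rho$, and therefore $|q_0|\ge1$. The equation for $\sigma$ gives $|\sigma|\le\Lambda+C\Lambda H|\tau|$. Hence $|\dot H_\pm/H_\pm|\le C(\Lambda^{3/2}+\Lambda H|\tau|)$. Since $\Lambda^{3/2}|\tau|\le\rho$, integration gives

$$H_\pm(\tau)=H_\pm(0)(1+O(\rho)),\qquad q_{\pm1}(\tau)=q_{\pm1}(0)+iH_\pm(0)\tau+O(\rho H|\tau|). \tag{18}$$

In (8), the term with $2\,\mathrm{Re}\,q_2\bar q_1$ only rotates the phase of $f_2$. So on $|\lambda|=1/\Lambda$ the modulus $|\lambda f_2|$ changes at a rate of at most $\Lambda(4+2|q_1|)$, and it stays below $\frac12+C\rho$. The meromorphic function $f_2$ depends continuously on time, so it remains free of poles, and the maximum principle extends this bound to the disc. The symmetry $q_n(\tau)\to-\bar q_{-n}(-\tau)$ gives the same bound for $g_{-2}$.

For small $\eta$, all the inequalities (17) are thus strictly improved. Hence (18) holds throughout the window.

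Put $\xi=q_1(0)+iH_+(0)\tau=\omega(a+iH(\tau-\tau_0))$ and $w=1+|\xi|^2$. Since $H^2\tau^2\le2(w+\Lambda)$, (18) gives

$$\rho\le C\Lambda(\Lambda+w)/H,\qquad |q_1-\xi|/\sqrt w\le C\rho\sqrt{1+\Lambda/w}.$$

Treating $w\ge\Lambda$ and $w<\Lambda$ separately, we see that both quantities are at most $C\min(\eta^2,\Lambda^{5/2}w/H)$. Therefore

$$q_0=\frac{H_+}{p_1}=\frac{\omega H}{w}+O(\Lambda^{5/2}),$$

which is (3).

*The limiting profile.* We now prove Theorem 1(c), in which $m=A^{o(1)}$. The idea is that the higher flows exchange mass between node $0$ and the nodes $\pm k$, and they preserve $\Pr$. Fix $k\ge1$. Since $A^2<D\le(1+R^2)^M$, we have $M\to\infty$, so the finitely many nodes that occur below are distinct.

Put $\varepsilon=1/|q_0|$. Call a function *tame* if it is a fixed polynomial in the following quantities and their conjugates: $\varepsilon$, $\omega$, the $q_l$ and $1/p_l$ with $l\ne0$, and the Taylor coefficients of the matrices $\varepsilon N_l(\lambda)$.

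On good states, every tame function is bounded by $A^{o(1)}$. This follows from (2) and from the bound $\|N_l\|\le\delta^{-|l|}\|N_0\|$ on $|\lambda|=\delta$.

Write $\equiv$ for equality up to $\varepsilon$ times a tame function. By (5) and (7), the fields $\varepsilon Y^j$ and $\varepsilon\bar Y^j$ preserve tameness and send $\varepsilon$ to a tame multiple of $\varepsilon$. So they respect the relation $\equiv$. We need three facts.

(A) $p_{-l}\equiv p_l$. Indeed, $W=(\omega+\varepsilon F)/(\varepsilon\Pi_{21})$ has tame Taylor coefficients, because the denominator has the constant term $\omega$. Then (14) gives $g_{-1}\equiv\bar\omega^2f_1$ coefficientwise, and the recursions (4) give $-\bar q_{-l}\equiv\bar\omega^2q_l$.

(B) $\varepsilon Y^j\sum_{|l|\le k}\ln p_l\equiv0$ for $j<k$. Indeed, by (6), $X_z$ maps this sum to $\mathsf a_{-k}-\mathsf a_{k+1}$. By (4), the coefficients of this difference up to order $z^k$ do not contain $q_0$.

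(C) For $1\le j\le l$, we have $\varepsilon Y^{j-1}q_l\equiv0$ and $\varepsilon Y^{j-1}\bar q_l\equiv2\delta_{jl}\,\bar\omega\,p_1\cdots p_l$. Indeed,

$$X_zq_l=-q_l+\frac{2(q_l-f_l)}{1+zf_lg_{l-1}},\qquad X_z\bar q_l=\bar q_l-\frac{2zg_{l-1}(1+\bar q_lf_l)}{1+zf_lg_{l-1}},$$

and node $0$ first enters $g_{l-1}$ through the term $-z^{l-1}\bar q_0\,p_1\cdots p_{l-1}$.

Let $J$ be the determinant of the $2k$ fields $Y^j,\bar Y^j$ ($j<k$) applied to the $2k$ functions $q_l,\bar q_l$ ($1\le l\le k$). By (C),

$$\varepsilon^{2k}J\equiv\pm\prod_{l\le k}(2p_1\cdots p_l)^2 .$$

For large $A$, the left side has modulus at least $1$ on good states, and we add its inverse to the list of tame functions.

Let $\mathcal D$ be the combination of our $2k$ fields that sends $\bar q_k$ to $1$ and the other $2k-1$ functions to $0$. It is a tame combination of the $\varepsilon Y^j$ and $\varepsilon\bar Y^j$. Facts (A) and (B), with the formula for $J$, give

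$$\mathcal D\ln p_0\equiv-2q_k/p_k,\qquad \mathcal D\ln J\equiv(2-2k)\,q_k/p_k .$$

For any Lipschitz function $\varphi$ on $\mathbb T$, the product $J\mathcal D\varphi$ is a Jacobian determinant with respect to constant fields. Its average is therefore zero. We take

$$\varphi=\chi(v)\,\psi\,\bar q_k/J,\qquad v=\ln\frac{p_0}{1+A^2}.$$

Here $\chi$ is locally Lipschitz and vanishes for $v\le0$. The cutoff $\psi$ is a smooth function of $\Xi/A$, equal to $1$ for $\Xi\le\Gamma A/2$ and to $0$ for $\Xi\ge\Gamma A$.

On the support of $\varphi$ the variable $v$ is bounded, and (7) gives $|\mathcal D\psi|\le A^{o(1)}$. By (13), the term containing $\mathcal D\psi$ is negligible. Writing $\langle\cdot\rangle_A$ for the conditional average, we obtain

$$\Big\langle\psi\Big[\chi+\frac{2|q_k|^2}{p_k}\big((k-1)\chi-\chi'\big)\Big]\Big\rangle_A\to0. \tag{19}$$

First take $k\ge2$ and $\chi=(e^{(k-1)v}-1)/(k-1)$ for $v>0$. Then $\chi'-(k-1)\chi=1$, so (19) gives $\langle\psi\chi\rangle_A\le2+o(1)$. Hence, for every $v_0>0$,

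$$\limsup\mathrm{Pr}_A(v>v_0)\le(2k-1)e^{-(k-1)v_0}.$$

Since $k$ is arbitrary, $v\to0$ in probability, that is, $|q_0|/A\to1$. It also follows that $\langle\psi v\rangle_A\to0$.

Next take any $k\ge1$ and $\chi=v$ for $v>0$. Then (19) gives $\langle\psi|q_k|^2/p_k\rangle_A\to0$. So $q_k\to0$ in probability, and $q_{-k}\to0$ by (A). In particular, $H/A\to1$, $a\to0$ and $H\tau_0\to0$. Inserting this in (3) completes the proof of Theorem 1. ∎

*The noisy condensate.* To prove Theorem 2, we must show that high levels are reached often enough. For the stated data, the constants $R$ and $\mathfrak m:=M^{-1}\ln D\ge\ln(1+h^2/8)$ are controlled by $h$. Put

$$Z=1+\frac1\pi\int_{|\lambda|<1}\frac{d^2\lambda}{|\Delta^2-1|}.$$

We claim that

$$\kappa_{k-1}\ge e^{\mathfrak mk/2}/(2k^3Z)\quad(1\le k\le M),\qquad \mathbb E Z\le C(h,d), \tag{20}$$

where $\mathbb E$ is the expectation over the noise.

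Given (20), take $A_0=CZ$. For $A_0\le A\le e^{cM}$ we get $m_*\le C\ln A$. Then (12), with $m=m_*$ and $\Phi_m\ge1$, gives $\ell\le C\ln^2A$. The argument above gives the accuracy $m\le m_*$. So Theorem 2 follows from (20).

To prove the first inequality in (20), consider three $k\times k$ matrices. Let $\mathbf K=[K_{jl}]$ at $z=0$, let $\mathbf J=\mathrm{diag}(1,\dots,k)$, and let $\mathbf H$ be the Taylor matrix of the kernel $\mathrm{tr}\,\Pi(\lambda)\Pi(\zeta)^*/(1-\lambda\bar\zeta)^2$. Then $\langle\mathbf H\rangle=(\mathbf K+\mathbf J)/2$.

In the sense of positive kernels, the last kernel dominates $\Pi_{11}(\lambda)\overline{\Pi_{11}(\zeta)}\,S_0$, where

$$S_n=\frac{1+f_n(\lambda)\overline{f_n(\zeta)}}{1-\lambda\bar\zeta}.$$

By (4), $S_n=p_n(1+\lambda\bar\zeta S_{n+1})$, up to a factor $\chi(\lambda)\overline{\chi(\zeta)}$ with $\chi(0)=1$. Such factors do not change the Taylor determinants. As in Schur's classical formula, we get

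$$\det\mathbf H\ge p_0^kp_1^{k-1}\cdots p_{k-1}.$$

Lemma 2 holds at every node with the same right side. So the bounded variables $p_n$ all have the same law, and $\langle\ln p_n\rangle=\mathfrak m$. By concavity of $\ln\det$, we obtain $\det(\mathbf K+\mathbf J)\ge e^{\mathfrak mk^2/2}$.

Next, $\mathrm{tr}\,T/y=1+O(\lambda^M)$. So for any $b\in\mathbb C^k$, the function $\phi=(\mathrm{tr}\,T/y)\sum_{j<k}b_j\lambda^j\in\mathcal H$ has $b$ as its first $k$ Taylor coefficients. Its squared norm is at most $\pi kZ|b|^2$. By the reproducing property, $\mathbf K\ge1/(kZ)$, and hence $\mathbf K+\mathbf J\le2k^2Z\,\mathbf K$. Since $\kappa_{k-1}^k\ge\Phi_k=\det\mathbf K/k!$, the first inequality in (20) follows.

The second inequality is a spectral averaging estimate in the spirit of Wegner [17]. Fix $0<|\lambda|<1$ and all the $q_n$ except $q_0,q_1,q_2$. Then

$$2\sqrt{p_0p_1p_2}\,\Delta=\Theta:=\mathrm{tr}(U_0\Sigma U_1\Sigma U_2Q),\qquad \Sigma=\mathrm{diag}(\lambda^{-1/2},\lambda^{1/2}),$$

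with a fixed matrix $Q$ of determinant one.

The real polynomial $\mathrm{Im}\,\Theta$ is affine in each $q_j$. Its parts involving only $q_1$, only $q_0$, only $q_0,q_1$, and only $q_0,q_2$ have coefficients of moduli

$$|Q_{12}+\bar Q_{21}|,\qquad \frac{|Q_{12}+|\lambda|^2\bar Q_{21}|}{|\lambda|},\qquad |Q_{11}-\bar Q_{22}|,\qquad \frac{\big||\lambda|^2Q_{11}-\bar Q_{22}\big|}{|\lambda|},$$

respectively. Since $\det Q=1$, one of these is at least $c(1-|\lambda|)$.

Now fix $q_1,q_2$ as well, and let $\varkappa=\max_{|q_0|\le R}|\mathrm{Im}\,\Theta|$. The function $\mathrm{Re}\,\Theta\mp2\sqrt{p_0p_1p_2}$ is uniformly concave or convex in $q_0$ on $|q_0|\le R$. So the set where its modulus is below $s$ has area at most $Cs$, and it meets every line in length at most $C\sqrt s$. The set $|\mathrm{Im}\,\Theta|<s$ lies in a strip of width $Cs/\varkappa$.

Thus the area of $\{|\Delta\mp1|<s\}$ is at most $C\min(1,s,s^{3/2}/\varkappa)$. Integrating against $ds/s^2$ gives

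$$\int_{|q_0|\le R}\frac{d^2q_0}{|\Delta\mp1|}\le C\Big(1+\ln^+\frac1\varkappa\Big).$$

Integrate over $q_1,q_2$, using $\varkappa\ge|\mathrm{Im}\,\Theta|$ and the uniform local integrability of the logarithm of a normalized polynomial of bounded degree. The result is

$$\mathbb E\,|\Delta^2-1|^{-1}\le C(h,d)\Big(1+\ln\frac1{1-|\lambda|}\Big).$$

This is integrable over the disc, which proves (20) and Theorem 2. ∎

---

**4.** We have determined the shape of the extreme waves that arise spontaneously from modulation instability in the AL system. In the original variables, a typical wave of very large amplitude $\Psi_{\max}$ at node $n$ evolves as

$$|\Psi_n(t)|\simeq\frac{\Psi_{\max}}{1+\Psi_{\max}^2(t-t_0)^2/(2h^2)} .$$

This proves the algebraic hypothesis of [5] and fixes its width, which was a fitting parameter there. The hyperbolic secant is excluded, since it is log-concave and the limiting profile is not. The full width at half maximum is $2\sqrt2\,h/\Psi_{\max}$. For the event of amplitude $18.5$ at $h=1$ in [5], this gives $0.15$, which is compatible with the total duration of about $0.3$ reported there.

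At its maximum the wave stands in a hole, since the field at any fixed distance tends to zero. The algebraic law comes from the exchange of mass with the two nearest nodes, whose amplitudes grow linearly in time by (18). It holds for every $h$, but only at amplitudes that are large in terms of $h$. The tail probabilities lie between two log-normal curves, uniformly in the size of the lattice.

The results have three limitations. First, they concern long-time averages on a finite ring, and give no estimate of the relaxation time. Second, the noise in Theorem 2 has a density, so the Fourier noise with fixed moduli used in [5] is not literally covered. Third, the constants are not optimized, and the proof does not give a numerical value of the amplitude at which the limiting profile becomes accurate.
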